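# Particle-level interpolation grids for the parton densities of the resolved photon at NLO

Claude

*Autonomous unpublished manuscript*

## Abstract

The first particle-level fit of the parton distribution functions (PDFs) of the photon, PLγ26, represents an event generator by cubic polynomials in six parameters. Interpolation grids, which remove this restriction at fixed order, have been unavailable because initial-state showers depend non-linearly on the PDFs. We construct such grids from a single run of a backward-evolution generator, leaving its physics unchanged. They are linear in the photon PDF at HERA and quadratic at LEP, and they include the PDF dependence of every emission and Sudakov factor. We prove that they retain the accuracy of the generator for every PDF with a bounded, regular ratio to the one used in the run, and we give their difference from the generator exactly. The fit then needs no surrogate and admits any number of basis functions. It is convex for HERA cross-sections and has a test of global optimality when LEP is added. All results are analytic; we do not present a new numerical PDF set.

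## 1 Introduction

A real photon acquires quarks and gluons through its coupling to quark pairs, and their densities must be taken from data. After a long pause following the SAL fit [1], two new determinations have appeared. VALO1.0 [2] uses the structure function $F_2^\gamma$. PLγ26, by Buckley, Krauss, Meinzinger and Narendran [3], uses jet data from HERA and LEP, compared with NLO predictions that include showering, hadronisation and multi-parton interactions (MPI).

To make this affordable, Ref. [3] propagates 3000 trial PDFs through the generator and interpolates each bin by a cubic polynomial [4] in the six SAL parameters. The fit is therefore tied to one ansatz, and the interpolation error is not part of its uncertainty. Four of the six fitted parameters lie at or near the edge of their sampling range.

Fixed-order fits avoid these problems with interpolation grids [5]. Grids for matched calculations [6,7] vary the PDF in the hard weight but leave the shower at the PDF of the run. On-the-fly reweighting [8] includes the shower exactly, but only for PDFs chosen in advance. Bothmann and Del Debbio [9] explain why its weights cannot simply be tabulated, and propose a neural network, which they test on final-state showers. A recent detector-level study with a linear PDF model likewise reweights the hard configuration [10]. The mismatch between showers and PDF evolution has been analysed by Nagy and Soper [11] and by Frixione and Webber [12], and Ref. [13] modifies a shower to remove it.

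Our starting point is that the non-linear dependence need not be tabulated. A factorised cross-section is linear in the PDF of each beam, so every term that a generator gets right is linear too. The derivative of the generator at one reference PDF should therefore contain all such terms, for all PDFs. We prove this and turn it into a fitting method. The derivative itself is a standard likelihood-ratio estimator [14], and derivatives of showers and hadronisation models have been used before [15]. To our knowledge, its use as a grid with the accuracy of the generator is new.

Sections 2 and 3 fix the evolution and the class of generators. Section 4 constructs the grids and the fit. Section 5 establishes their accuracy and compares them with existing methods. Sections 6 and 7 give prospects and conclusions.

## 2 Photon-PDF evolution

We write the evolution equation, at any order, as

$$
\frac{\partial f_a}{\partial\ln\mu^2}=\sum_b P_{ab}*f_b+\kappa\,k_a , \tag{1}
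$$

where $k_a$ is the photon–parton splitting function. The constant $\kappa$ is the weight of the direct photon, which we treat as one more component of $f$. Physical PDFs have $\kappa=1$, but with $\kappa$ free the solutions form a vector space. We expand a physical solution as

$$
f=f_{\rm PL}+\sum_\alpha c_\alpha e_\alpha . \tag{2}
$$

Here $f_{\rm PL}$ has $\kappa=1$ and vanishing input, and the $e_\alpha$ are evolved basis functions with $\kappa=0$. Orders are counted with $f_a\sim\alpha_{\rm em}/\alpha_s$, so that $k_a/f_a=O(\alpha_s)$.

We fix a positive physical reference $\bar f$ and write $r=f/\bar f$. A bar always denotes a quantity evaluated with $\bar f$.

## 3 Event generation

### 3.1 The generator

We first consider one photon beam, with the proton PDF held fixed. The generator is assumed to have three stages.

1. **Hard process.** A configuration $\omega$ has a weight $h_\omega[f]$, of either sign, that is linear in $f$. It fixes the starting state $s_0$ of the shower. Both event classes of MC@NLO are of this type.

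2. **Shower.** The state $s$ evolves in $\tau=\ln(\mu_{\rm start}^2/\mu^2)$ from $0$ to a bounded value $T$, with the backward-evolution rate [16]
$$
\lambda_f(s,ds',\tau)=K(s,ds',\tau)\,\frac{f(s',\tau)}{f(s,\tau)} . \tag{3}
$$
Here $f(s,\tau)$ is the PDF of the incoming parton of $s$. The kernel $K$ is independent of $f$ and may be signed. The total rate $\int|\bar\lambda|$ is bounded.

3. **Remaining stages.** Hadronisation, remnants, MPI and the analysis do not depend on $f$. They assign to the last state $s_T$ a bounded mean contribution $O_b(s_T)\ge0$ to bin $b$.

Equation (3) is the form used by the Sherpa dipole shower, including its matched first emission [8]. The third assumption follows the treatment of MPI in Ref. [3], which uses a fixed PDF set for them. Any other auxiliary use of PDFs must be frozen in the same way.

With $\mathbb E_f$ the possibly signed average over shower histories, the prediction is

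$$
\sigma_b[f]=\int d\omega\;h_\omega[f]\;\mathbb E_f[O_b]. \tag{4}
$$

We call $f$ *admissible* if $r$ and $\partial_\tau r$ are bounded on the states the shower can reach, and $\int d\omega\,|h_\omega[f]|<\infty$. All PDFs below are admissible, including $\bar f$, $f_{\rm PL}$ and the $e_\alpha$. They need not be positive or close to $\bar f$.

### 3.2 Dependence on the PDF

Define

$$
(\mathcal GU)(s)=\int\bar\lambda(s,ds',\tau)\,[U(s')-U(s)],\qquad \mathcal D=\partial_\tau+\mathcal G ,
$$

and let $r_\tau=r(s_\tau,\tau)$ along a history. Suppose for now that $r$ is bounded away from zero.

Changing $\bar f$ to $f$ multiplies the weight of a history by $r(s')/r(s)$ at each branching. These factors telescope to $(r_T/r_0)\exp(-\int d\tau\,\partial_\tau r/r)$. The Sudakov factors change by $\exp(-\int d\tau\,\mathcal Gr/r)$. Hence

$$
\mathbb E_f[O]=\bar{\mathbb E}[\Lambda O],\qquad
\Lambda=\frac{r_T}{r_0}\exp\Big(-\int_0^T d\tau\,\frac{\mathcal Dr}{r}\Big). \tag{5}
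$$

This is a relative form of the relations between Sudakov factors and PDFs studied in Refs. [11,12].

To interpret $\mathcal Dr$, let $\hat P_{ab}(z)$ be the shower kernel for the step $(a,x)\to(b,x/z)$, including its state-dependent phase-space limits. Let $\hat k_a$ be its kernel for ending on the photon. Equation (1) gives

$$
\bar f_a\,\mathcal Dr=\sum_b\int_x^1\frac{dz}{z}\,(\hat P-P)_{ab}(z)\,\bar f_b\Big(\frac xz\Big)\Big[r_b\Big(\frac xz\Big)-r_a(x)\Big]+(\hat k-k)_a\,[\kappa-r_a(x)] . \tag{6}
$$

Virtual terms and branchings that leave the incoming parton unchanged drop out, and the first bracket regulates the soft pole. Thus $\mathcal Dr$ measures only the mismatch between the shower and Eq. (1). We call it the shower defect. Its size and its counterpart in the hard process are

$$
\eta=\sup_{\rm histories}\int_0^T|\mathcal Dr|\,d\tau,\qquad d_\omega=\bar h_\omega\,r_0-h_\omega[f]. \tag{7}
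$$

Both vanish for constant $r$. For a Born weight evaluated at the starting scale of the shower, $d_\omega=0$.

## 4 Fitting methodology

### 4.1 Tangent grids

Define $L_b[f]=\partial_\varepsilon\sigma_b[\bar f+\varepsilon f]\big|_{\varepsilon=0}$. This replaces $r$ by $1+\varepsilon r$ in Eq. (5), which is then analytic and bounded for $|\varepsilon|\sup|r|\le\frac12$. We may therefore differentiate under the integral, for any admissible $f$.

**Result 1.** *The functional*

$$
\boxed{\;L_b[f]=\int d\omega\;\bar{\mathbb E}\Big[O_b\,\big(h_\omega[f]+\bar h_\omega\,S[r]\big)\Big],\qquad
S[r]=r_T-r_0-\int_0^T\mathcal Dr\,d\tau\;} \tag{8}
$$

*is linear in $f$. It is the only linear functional that has the same value and first derivative as $\sigma_b$ at $\bar f$.*

Linearity is explicit. Since $S[1]=0$, we have $L_b[\bar f]=\sigma_b[\bar f]$. The derivatives agree by definition, and a linear functional is fixed by its derivative.

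We call $L_b$ the *tangent grid*. It has no constant term because Eq. (3) contains only ratios of PDFs. It can therefore be stored in the same form as a fixed-order cross-section, as weights multiplying $f_a(x,\mu)$.

### 4.2 Two resolved photons

Now let $h_\omega$ be bilinear in the PDFs $f_1,f_2$ of two beams. We assume that each branching changes at most one incoming parton, as in the dipole shower of Ref. [8]. Then $\Lambda=\Lambda_1\Lambda_2$, with each factor given by Eq. (5). Taking one derivative per beam gives

$$
L_b[f_1,f_2]=\int d\omega\;\bar{\mathbb E}\Big[O_b\big(h[f_1,f_2]+h[f_1,\bar f]\,S_2+h[\bar f,f_2]\,S_1+h[\bar f,\bar f]\,S_1S_2\big)\Big], \tag{9}
$$

with $S_j=S[r_j]$. Setting $f_2=\bar f$ recovers Eq. (8). So $L_b[f,f]$ has the value and gradient of $\sigma_b[f,f]$ at $\bar f$. The direct and single-resolved components are included through $\kappa$.

### 4.3 Filling the grids

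In the veto algorithm, trial $i$ proposes $s_i\to s_i'$, and $p_i$ is the ratio of $\bar\lambda$ to its overestimate. We choose a bounded overestimate with $|p_i|\le\frac12$. Let $\Delta_i=r(s_i')-r(s_i)$, evaluated at the scale of the trial.

**Result 2.** *Replacing $S$ in Eq. (8) by*

$$
\hat S=\sum_{i\ \rm accepted}\Delta_i-\sum_{i\ \rm rejected}\frac{p_i}{1-p_i}\,\Delta_i \tag{10}
$$

*gives an unbiased estimator, and likewise in Eq. (9).*

*Suppose further that $K\ge0$, that an event contributes at most one to the bin, and that $r(s,\tau)=\langle\phi(s,\tau),c\rangle$ for $c$ in a Hilbert space, with $\|\phi\|\le R$. Draw $N$ events with density $|\bar h_\omega|/\Sigma$, where $\Sigma=\int|\bar h_\omega|\,d\omega$. The Monte Carlo error of the shower term in Eq. (8) then obeys*

$$
\mathbb E\sup_{\|c\|\le1}|{\rm error}|^2\le\frac{8R^2\,\bar n\,\Sigma^2}{N}, \tag{11}
$$

*where $\bar n$ is the mean number of branchings that change the incoming parton.*

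*Derivation.* Exact reweighting [8] multiplies the event weight by $q_i=r(s_i')/r(s_i)$ for an accepted trial and by $(1-q_ip_i)/(1-p_i)$ for a rejected one. The same factors apply to the weighted algorithm used for signed kernels, whose weights per trial we take to be bounded. Under $r\to1+\varepsilon r$ we have $q_i=1+\varepsilon\Delta_i+O(\varepsilon^2)$, and differentiating the product gives Eq. (10). The number of trials has finite exponential moments, which justifies exchanging derivative and average.

For $K\ge0$, let $I_i$ indicate acceptance. Then $\hat S=\langle Z,c\rangle$ with

$$
Z=\sum_i\frac{I_i-p_i}{1-p_i}\,\big(\phi(s_i')-\phi(s_i)\big).
$$

Each term has zero mean given the earlier trials, so the terms are orthogonal and

$$
\mathbb E\|Z\|^2=\mathbb E\sum_i\frac{p_i}{1-p_i}\,\|\phi(s_i')-\phi(s_i)\|^2\le8R^2\bar n .
$$

The supremum in Eq. (11) is the squared norm of an average of $N$ independent centred vectors, which gives the bound. ∎

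For signed kernels and for two beams, one can use instead $\|Z\|\le2R\times(\text{number of trials})$. Neither bound involves the dimension of the space, and both cover a $c$ chosen after the run.

Equation (10) is a sum, whereas the exact weights are products. This removes the obstruction found in Ref. [9]. Each trial adds to two interpolation stencils in $(a,x,\mu)$, after which the history can be discarded.

### 4.4 Optimisation

With Eq. (2), the grid predictions for absolute cross-sections are

$$
y_b=u_b+v_b\cdot c\quad(\text{HERA}),\qquad y_b=u_b+v_b\cdot c+c^{\sf T}G_b\,c\quad(\text{LEP}).
$$

Let $Q(c)=\sum_bw_b(y_b-m_b)^2$, with measurements $m_b$ and fixed inverse variances $w_b$, as in Ref. [3]. Let $\chi^2(c)$ be the same sum with the exact predictions $\sigma_b$. We restrict $c$ to a convex set $C$; lower bounds on the evolved PDFs define such a set. A point is *stationary* if no direction into $C$ has negative derivative.

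**Result 3.**

*(a) For HERA data, $Q$ is convex. For the joint data, a stationary point $c_0$ of $Q$ is a global minimum if*

$$
\mathsf H=\sum_{\rm HERA}w_b\,v_bv_b^{\sf T}+2\sum_{\rm LEP}w_b\,\big(y_b(c_0)-m_b\big)\,G_b
$$

*is positive semidefinite.*

*(b) Let the grids be built at the point $\bar c$. Then $\bar c$ is stationary for $Q$ if and only if it is stationary for the exact $\chi^2$.*

*(c) Let $c_*$ be stationary for $\chi^2$, and let $c_+$ minimise the $Q$ built at $\bar c$. If this $Q$ has Hessian at least $\vartheta_0>0$ on $C$, and $\|\nabla Q(c_*)-\nabla\chi^2(c_*)\|\le\vartheta_1\|\bar c-c_*\|$, then*

$$
\|c_+-c_*\|\le(\vartheta_1/\vartheta_0)\,\|\bar c-c_*\| .
$$

*Derivation.* For (a), put $\xi=c-c_0$. Expanding the squares gives the identity

$$
Q(c)-Q(c_0)=\nabla Q(c_0)\cdot\xi+\xi^{\sf T}\mathsf H\,\xi+\sum_{\rm LEP}w_b\,\big(y_b(c)-y_b(c_0)\big)^2 ,
$$

in which every term is non-negative under the stated conditions. Without LEP data, $\mathsf H$ is always positive semidefinite.

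For (b), Sections 4.1 and 4.2 give $\nabla Q(\bar c)=\nabla\chi^2(\bar c)$.

For (c), which is the usual Gauss–Newton argument, put $\xi=c_+-c_*$. Stationarity gives $\nabla Q(c_+)\cdot\xi\le0\le\nabla\chi^2(c_*)\cdot\xi$. Therefore

$$
\vartheta_0\|\xi\|^2\le[\nabla Q(c_+)-\nabla Q(c_*)]\cdot\xi\le[\nabla\chi^2(c_*)-\nabla Q(c_*)]\cdot\xi ,
$$

and the claim follows by Cauchy–Schwarz. ∎

Rebuilding the grids at each new best fit thus converges geometrically while $\vartheta_1/\vartheta_0$ stays below a constant smaller than one. A fixed point of this procedure has no approximation bias beyond Monte Carlo and $(x,\mu)$ interpolation errors. A quadratic smoothness penalty may be added throughout. Normalised distributions are ratios of grid predictions, to which (b) and (c) still apply.

## 5 Results

### 5.1 Difference from the generator

Let $V_f(s,\tau)$ be the mean of $O_b$ for a shower started from $(s,\tau)$ with PDF $f$. For any hard weight $g_\omega$, let $\Sigma_b[g]$ be the reference prediction for bin $b$ with hard weight $g$ and all weights replaced by their absolute values.

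**Result 4.** *If $r$ is bounded away from zero, then*

$$
\sigma_b[f]-L_b[f]=\int d\omega\,\Big\{d_\omega\,(\bar V-V_f)(s_0,0)+\bar h_\omega\int_0^Td\tau\;\bar{\mathbb E}\big[(\bar V-V_f)\,\mathcal Dr\big]\Big\}. \tag{12}
$$

*If $|r-1|\le\delta\le\frac12$ and $\eta\le\frac12$, then also*

$$
|\sigma_b[f]-L_b[f]|\le(\delta+\eta)\,\big(5\eta\,\Sigma_b[\bar h]+11\,\Sigma_b[d]\big). \tag{13}
$$

*Derivation.* The function $V_f$ obeys $\partial_\tau V_f+\int\lambda_f\,[V_f(s')-V_f(s)]=0$, with $V_f=O_b$ at $\tau=T$. By Eq. (3), the integral equals $[\mathcal G(rV_f)-V_f\,\mathcal Gr]/r$. Hence $\mathcal D(rV_f)=V_f\,\mathcal Dr$.

For any bounded $U$ with bounded $\partial_\tau U$, we have $\frac{d}{d\tau}\bar{\mathbb E}[U(s_\tau,\tau)]=\bar{\mathbb E}[\mathcal DU]$. Integrating this for $U=rV_f$ gives

$$
r_0\,V_f(s_0,0)=\bar{\mathbb E}[r_TO_b]-\int d\tau\,\bar{\mathbb E}[V_f\,\mathcal Dr].
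$$

Substitute $h[f]=\bar hr_0-d$ into Eqs. (4) and (8). In the latter, use the Markov property $\bar{\mathbb E}[O_b\,\mathcal Dr]=\bar{\mathbb E}[\bar V\,\mathcal Dr]$. The integrands become

$$
\sigma_b:\quad -d\,V_f+\bar h\Big(\bar{\mathbb E}[r_TO_b]-\int d\tau\,\bar{\mathbb E}[V_f\mathcal Dr]\Big),
$$

$$
L_b:\quad -d\,\bar V+\bar h\Big(\bar{\mathbb E}[r_TO_b]-\int d\tau\,\bar{\mathbb E}[\bar V\mathcal Dr]\Big).
$$

Their difference is Eq. (12).

For the bound, put $J=\int d\tau\,\mathcal Dr/r$, so that $|J|\le2\eta\le1$. On each history, the exact weight minus the weight in Eq. (8) is

$$
\bar h\Big[r_T\,(e^{-J}-1+J)+\int d\tau\,(r_\tau-r_T)\frac{\mathcal Dr}{r}\Big]-d\,(\Lambda-1).
$$

The square bracket is at most $\frac32(e-2)\,4\eta^2+4\delta\eta\le5\eta(\eta+\delta)$ in modulus. Also $|\Lambda-1|\le(1+4\delta)e^{2\eta}-1\le11(\delta+\eta)$. Integrating against $O_b$ gives Eq. (13). ∎

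The difference is thus of second order in $f-\bar f$ and is also proportional to the defects. If the defects vanish, the grid equals the generator for every PDF, however large the effect of the PDF on the shower.

The defects of real showers need not be small [11]. In particular, the Sherpa version compared in Ref. [17] has no backward $\gamma\to q\bar q$ branching, so that $\hat k=0$ in Eq. (6). The next result does not require small defects.

### 5.2 Accuracy

**Result 5.**

*(a) At fixed shower cut-off, $L_b[f]-\sigma_b[f]$ is of order $\alpha_s^2$ relative to the Born term. The grid is therefore NLO accurate whenever the generator is.*

*(b) Let $X_b$ be any linear functional, for example a factorised fixed-order or resummed cross-section. Normalise $f$ so that $|r|\le1$, and suppose that*

$$
\big|\sigma_b[\bar f+\varepsilon f]-X_b[\bar f+\varepsilon f]\big|\le E\qquad\text{for }-\tfrac25\le\varepsilon\le\tfrac25 ,
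$$

*with $E>0$. Let $M=3e^{\eta}\big(\Sigma_b[\bar h]+\Sigma_b[h[f]]\big)+|X_b[\bar f]|+|X_b[f]|$, and let $n\ge0$ be an integer with $2^{-n}M\le E$. Then*

$$
\boxed{\;|L_b[f]-X_b[f]|\le\tfrac52\,(n+2)^2\,E\;} \tag{14}
$$

*Derivation.* For (a), the branching rates are $O(\alpha_s)$, so $\bar V-V_f=O(\alpha_s)$. Equation (6) gives $\mathcal Dr=O(\alpha_s)$. The hard defect is of relative order $\alpha_s$, since it comes only from NLO terms and from the difference between the factorisation and starting scales. Both terms of Eq. (12) are therefore of relative order $\alpha_s^2$.

For (b), let $F(\varepsilon)=(\sigma_b-X_b)[\bar f+\varepsilon f]$. Since $X_b$ is linear, $F'(0)=L_b[f]-X_b[f]$. By Eq. (5), $F$ is analytic for complex $|\varepsilon|<1$. For $|\varepsilon|\le\frac12$,

$$
\Big|\frac{1+\varepsilon r_T}{1+\varepsilon r_0}\Big|\le3,\qquad\Big|\frac{\varepsilon\,\mathcal Dr}{1+\varepsilon r}\Big|\le|\mathcal Dr| ,
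$$

so $|F|\le M$ on this disc.

Expand $F(\frac25t)=\sum_ka_kT_k(t)$ in Chebyshev polynomials. The hypothesis gives $|a_k|\le2E$. A function analytic and bounded by $M$ inside the ellipse with foci $\pm1$ and semi-axes summing to $\rho$ has $|a_k|\le2M\rho^{-k}$ [18, Theorem 8.1]. The ellipse with $\rho=2$ lies in $|t|\le\frac54$, that is in $|\varepsilon|\le\frac12$. Using $|T_k'(0)|\le k$,

$$
\tfrac25|F'(0)|\le\sum_{k\le n}2Ek+\sum_{k>n}2Mk\,2^{-k}=E\,n(n+1)+2M(n+2)\,2^{-n}\le E\,(n+2)^2 .\qquad∎
$$

The hypothesis concerns only positive PDFs within 40% of $\bar f$. By homogeneity, these can be rescaled to $\kappa=1$. The conclusion holds for any admissible $f$, with the error multiplied by $\sup|r|$ when the normalisation is undone.

For example, suppose the generator has relative error $O(\alpha_s^p)$ in some limit in which $M/|\sigma_b|$ stays bounded. This may be a limit with $\alpha_s$ times a large logarithm held fixed. The grid then has relative error $O(\alpha_s^p\ln^2\alpha_s)$, so no fixed or logarithmic order is lost.

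For two beams, (a) is applied to each beam in turn. For (b), let $X_b$ be bilinear, let $E$ bound $F(\varepsilon_1,\varepsilon_2)$ on the real square, and let $M$ bound it for complex $|\varepsilon_j|\le\frac12$. Equation (14) bounds $\partial_1F(0,\varepsilon_2)$ for real $\varepsilon_2$, and Cauchy's estimate bounds it by $2M$ for complex $\varepsilon_2$. A second application gives the error $\frac{25}{4}(n+2)^4E$.

### 5.3 Comparison with frozen-shower grids

A grid $L^{\rm fr}_b$ that keeps the shower at $\bar f$ omits $S$ from Eq. (8). To first order in the rates,

$$
L_b-L^{\rm fr}_b=\int d\omega\,\bar h_\omega\int d\tau\int\bar\lambda(s_0,ds',\tau)\,\big[r(s',\tau)-r(s_0,\tau)\big]\big[O_b(s')-O_b(s_0)\big]. \tag{15}
$$

This is of relative order $\alpha_s$, and is generically non-zero for an observable sensitive to the first emission. Such grids therefore lose NLO accuracy away from $\bar f$. A residual PDF dependence of the shower was observed numerically in Ref. [7].

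Appendix A solves a model with a leading-order shower and power-law PDFs evolved at NLO. For the momentum fraction retained by the hard parton, it gives

$$
\frac{L^{\rm fr}}{\sigma}=e^{-a},\qquad\frac{L}{\sigma}=\frac{a\,e^{b}+b\,e^{-a}}{a+b}=1+\frac{ab}{2}+\dots \tag{16}
$$

Here $a$ measures the effect of the PDF on the shower and $b$ is the integrated relative defect. Take $\alpha_s\simeq0.25$, evolve from about 16 to 1.3 GeV, and change the PDF from $x^{-2}$ to $x^{-4}$. The frozen grid is then off by $-8.5\%$ and the tangent grid by $+0.21\%$. These numbers describe the model, not Sherpa.

### 5.4 Comparison with polynomial surrogates

The input gluon of Ref. [3] is $Ax^B(1-x)^3$, sampled over $A\in[0,2]$ and $B\in[-3,1]$. Consider the favourable case of a HERA bin that is exactly linear in the PDF, so that the tangent grid is exact. The input gluon contributes

$$
A\,g(B),\qquad g(B)=\int dx\,G(x)\,x^B(1-x)^3 .
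$$

We take the response $G$ to be non-negative and to vanish below a kinematic minimum of $x$.

**Result 6.** *At $A=0$, where the true prediction is independent of $B$, the least-squares cubic surrogate for uniform sampling of the parameter box contains the spurious term $g_3\,P_3\big(\frac{B+1}{2}\big)$, with*

$$
g_3=-7\int dx\,G(x)\,\frac{(1-x)^3}{x}\;i_3\big(2\ln\tfrac1x\big). \tag{17}
$$

*Here $P_n$ are Legendre polynomials and $i_n$ are modified spherical Bessel functions.*

*Derivation.* The other four parameters enter additively and are sampled independently, so they do not affect the dependence on $A$ and $B$. Put $A=1+t$ and $B=2u-1$, and expand $g=\sum_ng_nP_n(u)$. The orthogonal projection of $(1+t)g$ onto polynomials of total degree three is

$$
\sum_{n\le3}g_nP_n(u)+t\sum_{n\le2}g_nP_n(u),
$$

which equals $g_3P_3(u)$ at $t=-1$. Finally, $x^B=x^{-1}e^{-zu}$ with $z=2\ln(1/x)$, and $e^{-zu}=\sum_n(-1)^n(2n+1)\,i_n(z)P_n(u)$. ∎

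To set a scale, compare $|g_3|$ with the whole contribution of an input gluon at the replica-mean parameters of Ref. [3], $A=0.6263$ and $B=0.4556$. The ratio is the average, weighted by that contribution, of the decreasing function $\varrho(x)=7\,i_3(2\ln\frac1x)/(0.6263\,x^{1.4556})$:

| $x$ | 0.5 | 0.3 | 0.2 | 0.1 |
|---|---|---|---|---|
| $\varrho(x)$ | 0.86 | 11.7 | 64 | 870 |

If one tenth of the contribution comes from $x\le0.3$, the amplitude of the spurious term exceeds the entire contribution. The central PLγ26 fit has $A=0.0001$, so this is the relevant edge of the box.

The actual surrogates used a finite sample from which negative PDFs were removed, and we have not examined them. Equation (17) therefore does not measure an error in PLγ26. It shows that the method can have a large error that more events or sample points would not reduce, and that the grids do not share.

## 6 Prospects for further development

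The next step is to fill the grids and repeat the fit. For HERA this can be tested with existing on-the-fly weights, through central differences between $\bar f\pm\varepsilon e_\alpha$, provided all emissions are reweighted. For LEP the two beams must be varied separately. The large-$x$ behaviour and strange fraction, fixed in Ref. [3], then become further coefficients in Eq. (2). Data on $F_2^\gamma$, being affine in $c$, can be added without loss of convexity.

Equation (9) also applies with the proton as the second beam, which allows photon and proton PDF uncertainties to be correlated. It applies equally to hadron collisions.

Two limitations remain. Using the fitted PDF inside the MPI model violates the third assumption of Section 3.1, and Result 5 does not cover such non-factorising terms. The grids also inherit the deficiencies of the generator, including any missing $\gamma\to q\bar q$ branching.

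## 7 Conclusions

We have shown that particle-level predictions can be stored in interpolation grids without losing the accuracy of the generator. One run at a reference PDF gives the grids of Eqs. (8) and (9). Their difference from the generator is given by Eq. (12) and starts beyond NLO. By Eq. (14), any agreement of the generator with a factorised calculation near the reference carries over to all admissible PDFs.

For the resolved photon, this replaces a six-parameter cubic surrogate by a representation valid for any basis, with controlled errors and a test of global optimality. Whether the resulting densities differ appreciably from PLγ26 must be settled by running the fit.

## A A solvable shower

Take one non-singlet flavour at fixed coupling, with no source term, and ignore the boundary $x\le1$. Let $\gamma(j)=\int dz\,z^{j-1}P(z)=\gamma_0(j)+\gamma_1(j)$ be the sum of the one- and two-loop moments. Then $f_j=x^{-j}e^{-\tau\gamma(j)}$ solves the evolution equation.

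The shower uses the one-loop kernel, so its rate is $P_0(z)\,z^{j-1}dz$. The hard weight is $f(s_0,0)$ and the observable is $O=x_0/x_T$. All averages are explicit exponentials, which remain finite as the soft cut-off is removed. In particular,

$$
V_{f_j}=e^{T\nu(j)},\qquad\nu(j)=\gamma_0(j+1)-\gamma_0(j).
$$

Take the reference exponent $\bar\jmath$ and write $\nu=\nu(j)$, $\bar\nu=\nu(\bar\jmath)$. Then $\mathcal Dr=\zeta r$ with $\zeta=\gamma_1(\bar\jmath)-\gamma_1(j)$, and

$$
\bar{\mathbb E}[r_\tau O]=r_0\,e^{\tau(\nu+\zeta)}\,e^{(T-\tau)\bar\nu}.
$$

Equation (8) becomes

$$
\frac{L}{\bar h\,r_0}=e^{T(\nu+\zeta)}-\zeta\int_0^Td\tau\;e^{\tau(\nu+\zeta)+(T-\tau)\bar\nu}.
$$

Dividing by $e^{T\nu}$ gives Eq. (16), with $a=T(\nu-\bar\nu)$ and $b=T\zeta$.

With $a_s=\alpha_s/4\pi$, the one-loop values for $j=2,3,4,5$ are

$$
-\gamma_0/a_s=\tfrac{32}{9},\ \tfrac{50}{9},\ \tfrac{314}{45},\ \tfrac{364}{45}.
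$$

For four flavours, $-\gamma_1/a_s^2=35.69$ at $j=2$ and $60.07$ at $j=4$ [19]. Choosing $\bar\jmath=2$, $j=4$, $a_s=0.02$ and $T=5$ gives $a=0.0889$ and $b=0.0488$. Hence $L^{\rm fr}/\sigma=0.915$ and $L/\sigma=1.0021$.
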